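\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Automorphism groups of maximal rank: a short proof]{Minimal varieties with automorphism groups of maximal rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.-Q. Zhang's theorem that a minimal variety of dimension $n\ge 3$, with a minimal action of a solvable group of dynamical rank $n-1$, is a torus quotient. All four assertions of that theorem are obtained, for projective varieties and for non-algebraic K\"ahler manifolds, and his Hypothesis (C) is not needed. The main point is an explicit rational subspace which contains $n$ nef common eigenvectors of the whole group.
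\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$, and $\rho$ denotes the spectral radius. Let $X$ be a normal projective variety or a compact K\"ahler manifold, of dimension $n$. Put
$$V:=\NS_{\R}(X) \quad\text{or}\quad V:=H^{1,1}(X,\R)$$
respectively. An automorphism $g$ has {\it first dynamical degree} $d_1(g):=\rho(g^*\,|\,V)$, and is of {\it null entropy} if $d_1(g)=1$. For $G\le\Aut(X)$, let $N(G)$ be the set of its elements of null entropy. A linear group is {\it Z-connected} if its Zariski closure is connected.

By the Tits type theorem of \cite{Z09}, a group $G$ without non-abelian free subgroups has a finite-index subgroup whose action on $V_{\C}$ is solvable and Z-connected. When $G$ itself acts in this way, $N(G)$ is a normal subgroup and $G/N(G)$ is free abelian of rank $r(G)\le n-1$. The main theorem of Zhang's paper \cite{Z14} describes the case of equality.

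\begin{theorem}[cf.\ {\cite[Theorem 1.2]{Z14}}]\label{ThA}
Let $X$ be a normal projective variety of dimension $n\ge3$. Let $G\le\Aut(X)$ act on $\NS_{\C}(X)$ as a solvable Z-connected group, with $G/N(G)\cong\Z^{n-1}$. Suppose that:
\begin{itemize}
\item[(i)] the singularities of $X$ are canonical and of quotient type;
\item[(ii)] $K_X$ is nef;
\item[(iii)] $(X,G)$ is minimal, i.e., a birational morphism from $X$ onto a normal projective variety with at worst isolated canonical singularities is an isomorphism whenever it is equivariant under a finite-index subgroup of $G$.
\end{itemize}
Then:
\begin{itemize}
\item[(1)] $N(G)\,|\,\NS_{\C}(X)$ is finite.
\item[(2)] $G\,|\,\NS_{\C}(X)$ contains $\Z^{n-1}$ with finite index.
\item[(3)] If $N(G)$ is finite, then $G$ contains $\Z^{n-1}$ with finite index. Otherwise $X$ is an abelian variety, and $N(G)\cap\Aut_0(X)$ is of finite index in $N(G)$ and Zariski-dense in $\Aut_0(X)\cong X$.
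\item[(4)] $X\cong T/F$, where $T$ is an abelian variety and the finite group $F$ acts freely off a finite subset of $T$. The action of some finite-index subgroup $G_1\le G$ lifts to an action of $G_1$ on $T$.
\end{itemize}
\end{theorem}

The non-algebraic counterpart is Theorem \ref{ThC}. In \cite{Z14} both results carry a further assumption, Hypothesis (C), which we do not make.

The proof in \cite{Z14} splits $G$ as $N(G)H$ and finds nef eigenvectors for $H$ only. It then compares the contractions attached to the conjugates of $H$, using Miyaoka's pseudo-effectivity of $c_2$. The shortest route we know in the later literature combines two papers, and it also avoids Hypothesis (C). Dinh, Hu and Zhang \cite{DHZ} show that $N(G)$ is virtually contained in $\Aut_0(X)$, and is finite unless $X$ is a torus. They construct `privileged' subspaces by a double induction along a central series, compare the ranks of two subquotients of $G$, and extend the Fujiki--Lieberman theorem to big classes. They conclude with results on equivariant fibrations and on almost homogeneous manifolds. Zhang \cite{Z16} then treats groups acting commutatively on $V$.

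Our proof has three steps. The {\it first} is Lemma \ref{cone}. If $I$ is the augmentation ideal of $[G,G]$, then the last nonzero space $V_0=I^kV$ is visibly rational and $G$ acts commutatively on it. One limit shows that it is spanned by nef classes. The {\it second} is Theorem \ref{ThB}. Every element of $G$ has determinant $\pm1$ on $V_0$, and applying this to $n$ suitable elements gives nef eigenvectors $L_1,\dots,L_n$ of all of $G$. Every invariant form of degree strictly between $0$ and $n$ vanishes at $A=\sum L_i$. The {\it third} step applies this vanishing three times: to a singular locus, which makes $A$ ample; to $c_2$, which makes $X$ flat; and to a subtorus, which determines $N(G)$.

Apart from textbook material, Theorem \ref{ThA} then rests on the base point free theorem and on Yau's theorem for orbifolds, both of which \cite{Z14} also needs. No result on the dynamics of automorphisms is assumed. Nor do we use the theorems of Miyaoka and of Fujiki--Lieberman, abundance, Albanese maps, or rank inequalities for fibrations.

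\begin{remark}
Several ideas below are due to others, although we include their proofs. Lemma \ref{hodge} and the commutative case of Lemma \ref{cone} come from Dinh--Sibony \cite{DS}. The extension of Lemma \ref{hodge} to limits and the quasi-nef sequence are from \cite{Z09}; see also \cite{Di}. The existence of one common eigenvector in a cone is the theorem of Keum--Oguiso--Zhang \cite{KOZ}. The plan of seeking the $L_i$ in a rational subspace obtained from rescaled unipotent powers is that of \cite{DHZ}. Elements like our $g_i$ appear, for abelian $G$, in Hu--Zhong \cite{HZ}. Contracting by $A$ and killing $c_2$ by characters follows \cite{Z14, Z16}. What we add is the one-step construction of $V_0$, the direct selection of the $L_i$, and the deduction of (1)--(4) on the torus from the same vanishing statement. The results of \cite{DHZ, Z16} go beyond the minimal case, and we do not reprove them in that generality.
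\end{remark}

\section{Proof of Theorems}

Besides Theorem \ref{ThA}, we establish the next two statements. Everything particular to the K\"ahler case is postponed to \ref{kahler} and \ref{pfC}.

\begin{theorem}[cf.\ {\cite[Theorem 2.1]{Z14}}]\label{ThC}
Let $X$ be a non-algebraic compact K\"ahler manifold of dimension $n\ge3$ with $K_X$ nef. Let $G\le\Aut(X)$ act on $H^{1,1}(X)$ as a solvable Z-connected group, with $G/N(G)\cong\Z^{n-1}$. Then {\rm (1)--(4)} of Theorem \ref{ThA} hold, with $H^{1,1}(X)$ in place of $\NS_{\C}(X)$ and `complex torus' in place of `abelian variety'.
\end{theorem}

\begin{theorem}[cf.\ \cite{DHZ, Z14}]\label{ThB}
Let $X$ be a normal projective variety or a compact K\"ahler manifold, of dimension $n\ge2$. Let $G\le\Aut(X)$ act on $V_{\C}$ as a solvable Z-connected group, with $G/N(G)\cong\Z^{n-1}$. Then:
\begin{itemize}
\item[(1)] $G$ has nef common eigenvectors $L_1,\dots,L_n$, fixed by $N(G)$, whose sum $A$ satisfies $A^n>0$.
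\item[(2)] $G$ fixes no nonzero nef class.
\item[(3)] Let $0<k<n$ and let $c$ be a $k$-linear form on the span of the $L_i$, invariant under a finite-index subgroup of $G$. Then $c(A,\dots,A)=0$.
\end{itemize}
\end{theorem}

\begin{setup}\label{conv}{\bf Cones and products.}
A {\it cone} is a closed convex cone containing no line, in a finite-dimensional real vector space. Birkhoff's theorem \cite{Bi} says that a linear map $g$ preserving a nonzero cone which spans the space has an eigenvector in that cone with eigenvalue $\rho(g)$.

The nef cone $\Nef(X)$ spans $V$. In the K\"ahler case, `ample' means `K\"ahler'. A nonzero nef class $L$ has $L\cdot H^{n-1}>0$ for ample $H$. By the Hodge index theorem, for nef $H_1,\dots,H_{n-2}$ the form $(x,y)\mapsto H_1\cdots H_{n-2}\cdot x\cdot y$ on $V$ has at most one positive eigenvalue (see \cite[\S2]{Di} for the K\"ahler case).

For $0\le k\le n$, let $W^k$ be the space of symmetric $(n-k)$-linear forms on $V$. Thus $W^n=\R$, and we set $W^{n+1}=0$. Inserting $x\in V$ into $\Theta\in W^k$ gives an element $\Theta x\in W^{k+1}$. We write $1\in W^0$ for the intersection form, so that a product of $k$ classes defines an element of $W^k$. The natural action of $\Aut(X)$ respects these products, fixes $1$, and is trivial on $W^n$.

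Let $P^k\subset W^k$ be the closure of the set of products of $k$ nef classes, with $P^0=\{1\}$. A nonzero $\Theta\in P^k$ is non-negative on nef arguments. It is positive on ample arguments, since vanishing at one ample tuple would force vanishing at all nef tuples, by monotonicity. For such $\Theta$ with $k<n$,
$$C(\Theta):=\overline{\Theta\cdot\Nef(X)}\subset P^{k+1}$$
is therefore a nonzero cone, and it spans $\Theta V$.
\end{setup}

\begin{lemma}\label{cone}
Let $G\le\GL(E)$ preserve a cone $C$ spanning $E\ne0$, and suppose that $U:=[G,G]$ is a unipotent group. Let $k\ge0$ be the largest integer for which some product $(u_1-1)\cdots(u_k-1)$ with $u_i\in U$ is nonzero. Let $E_0$ be the sum of the images of these products. Then $E_0$ is $G$-stable, and for each $g\in G$ there is a common eigenvector $v\in C$ of $G$ with
$$gv=\rho(g\,|\,E_0)\,v.$$
\end{lemma}

\begin{proof}
The space $E_0\ne 0$ is $G$-stable because $U$ is normal. By the maximality of $k$, the group $U$ acts trivially on it, so $G\,|\,E_0$ is commutative.

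Take $u_1,\dots,u_k\in U$ and $t\in\Z_{>0}^k$, and put $a_i=u_i-1$. Products of more than $k$ of the $a_i$ vanish, so the binomial formula gives
\begin{equation}\label{limit}
p(t):=\lim_{m\to\infty}\frac{u_1^{mt_1}\cdots u_k^{mt_k}}{m^k}
=\sum_{j_1+\dots+j_k=k}\frac{t_1^{j_1}\cdots t_k^{j_k}}{j_1!\cdots j_k!}\;a_1^{j_1}\cdots a_k^{j_k}.
\end{equation}
Let $x\in C$. The limit shows that $p(t)x\in C$, and the sum shows that $p(t)x\in E_0$. Hence all coefficients of the polynomial $p(t)x$ lie in the span of $C\cap E_0$. The coefficient of $t_1\cdots t_k$ is $a_1\cdots a_kx$. It follows that $C\cap E_0$ spans $E_0$.

By Birkhoff's theorem and commutativity, $\{v\in C\cap E_0 : gv=\rho(g\,|\,E_0)v\}$ is a nonzero $G$-stable cone. Choose in it a nonzero $G$-stable subcone $D$ of least dimension. Any $h\in G$ has an eigenvector in $D$, and the corresponding eigenspace cuts out a $G$-stable subcone of $D$. So this eigenspace contains $D$, and any nonzero $v\in D$ will do.
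\end{proof}

\begin{lemma}\label{hodge}
Let $\Theta\in P^k$ with $k<n$, and let $x,y\in V$ be such that $\Theta x$ and $\Theta y$ are nonzero elements of $C(\Theta)$. If $\Theta xy=0$, then $\Theta x$ and $\Theta y$ are proportional.
\end{lemma}

\begin{proof}
As $W^n=\R$, we may assume $k\le n-2$. Fix ample classes $H_1,\dots,H_{n-k-2}$ and $H$. The form $q(a,b):=\Theta(H_1,\dots,H_{n-k-2},a,b)$ has at most one positive eigenvalue, because this property passes to limits. Since $q(H,H)>0$, it is negative semi-definite on $H^{\perp}$.

Write $\Theta x=\lim\Theta x_j$ with $x_j$ nef. Then $q(x,x)=\lim q(x_j,x)\ge0$, since $\Theta x$ is non-negative on nef arguments. Likewise $q(y,y)\ge0$. Put $s=q(x,H)/q(y,H)$ and $z=x-sy\in H^\perp$. As $q(x,y)=0$, we get $q(z,z)\ge0$. Hence $z$ is orthogonal to $H^\perp$ as well as to $H$, that is, $q(x,\cdot)=s\,q(y,\cdot)$.

So the ratio $\Theta x/\Theta y$, viewed as a function of $n-k-1$ ample classes, does not depend on the last one. Being symmetric, it is constant.
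\end{proof}

\begin{setup}\label{pfB}{\bf Proof of Theorem \ref{ThB}.}
By the Lie--Kolchin theorem, $[G,G]$ acts unipotently on $V$. Let $V_0\subset V$ be the subspace given by Lemma \ref{cone}. Integrality enters only through two facts.
\begin{itemize}
\item[(a)] There is $\delta>1$ such that, for each $g\in G$, either $d_1(g)\ge\delta$ or all eigenvalues of $g^*\,|\,V$ have modulus $1$.
\item[(b)] $\rho(g^*\,|\,V_0)\ge1$ for each $g\in G$.
\end{itemize}
For projective $X$, the group $G$ preserves a lattice in $V$, and $V_0$ is rational by its definition. So $g^*$ has determinant $\pm1$ on both $V$ and $V_0$. This gives (b). It also gives (a), because only finitely many monic integral polynomials of degree $\dim V$ have all their roots of modulus at most $2$. For K\"ahler $X$, see \ref{kahler}.

Starting from $\Theta_0=1$, choose successively common eigenvectors
$$0\ne\Theta_i\in C(\Theta_{i-1})\qquad(1\le i\le n)$$
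of $G$. Lemma \ref{cone} allows this, since the representation $\Theta_{i-1}V$ is a quotient of $V$ twisted by a character. Define characters $\chi_i:G\to\R_{>0}$ by
$$g^*\Theta_i=\chi_1(g)\cdots\chi_i(g)\,\Theta_i .$$
As $G$ acts trivially on $W^n$, we have $\chi_1\cdots\chi_n=1$.
\end{setup}

\begin{claim}\label{index}
For each nonzero nef class $L$ there is an index $i$ such that, whenever $g\in G$ and $g^*L=\lambda L$, we have $\lambda=\chi_i(g)$.
\end{claim}

\begin{proof}
We have $\Theta_0L\ne0$ and $\Theta_nL=0$. Take the least $i$ with $\Theta_iL=0$, and write $\Theta_i=\Theta_{i-1}x$ with $x\in V$. By Lemma \ref{hodge}, $\Theta_{i-1}L$ is a nonzero multiple of $\Theta_i$. Now apply $g^*$.
\end{proof}

Consider the homomorphism
$$\varphi=(\log\chi_1,\dots,\log\chi_n):\ G\longrightarrow\{x\in\R^n : x_1+\dots+x_n=0\}.$$
If $g\in N(G)$, then by (a) its eigenvalues on $V$, and hence on each $W^i$, have modulus $1$. So $\varphi(g)=0$. If $g\notin N(G)$, then Birkhoff's theorem and Claim \ref{index} give $\chi_i(g)=d_1(g)\ge\delta$ for some $i$. Thus $\Ker\varphi=N(G)$, and $\varphi(G)\cong\Z^{n-1}$ is discrete. It is therefore a full lattice in the hyperplane, and for each $i$ it meets the open sector where $x_j<0$ for all $j\ne i$. We obtain $g_1,\dots,g_n\in G$ with
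\begin{equation}\label{gi}
\chi_i(g_i)>1,\qquad \chi_j(g_i)<1\quad(j\ne i).
\end{equation}
In particular the $\chi_i$ are distinct and non-trivial. With Claim \ref{index}, this proves (2).

By Lemma \ref{cone} and (b), there is a nef common eigenvector $L_i$ of $G$ on which $g_i$ has eigenvalue at least $1$. Its character is some $\chi_j$ by Claim \ref{index}, and \eqref{gi} forces $j=i$. Hence
$$g^*L_i=\chi_i(g)L_i\qquad(g\in G),$$
and $N(G)$ fixes $L_i$.

By induction on $k\le n$, any product of $k$ distinct $L_i$ is nonzero in $W^k$. Indeed, for $k\ge2$ write it as $\Theta L_iL_j$. Then $\Theta L_i$ and $\Theta L_j$ are nonzero eigenvectors with different characters, so $\Theta L_iL_j\ne0$ by Lemma \ref{hodge}. Thus $A^n\ge L_1\cdots L_n>0$, which proves (1).

Finally, $c(A,\dots,A)$ is a sum of terms $c(L_{j_1},\dots,L_{j_k})$. Since $k<n$, such a term omits some index $i$. A positive power of $g_i$ preserves $c$, and by \eqref{gi} it multiplies the term by a number less than $1$. So the term is zero. This proves (3). \qed

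\begin{lemma}\label{group}
If a group $\Delta$ has a finite normal subgroup $K$ with $\Delta/K\cong\Z^r$, then $\Delta$ contains $\Z^r$ with finite index.
\end{lemma}

\begin{proof}
The group $\Delta$ is finitely generated. Each conjugacy class lies in a coset of $K$, so the centralizer of each generator has finite index. Hence the centre has finite index, and it is a finitely generated abelian group of rank $r$.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{ThA}.}
Take $L_i$ and $A$ as in Theorem \ref{ThB}. The class of $K_X$ is nef and $G$-fixed, so $K_X\equiv0$ by Theorem \ref{ThB}(2). The theorem follows from the next three lemmas.
\end{setup}

\begin{lemma}\label{ample}
$A$ is ample and $\Sing X$ is finite.
\end{lemma}

\begin{proof}
The base point free theorem \cite[Theorem 3.9.1]{BCHM} says that on a $\Q$-factorial klt projective variety, a nef $\R$-divisor $D$ is semi-ample if $D-K_X$ is nef and big. It is available by (i), as quotient singularities are $\Q$-factorial \cite[Proposition 5.15]{KM}.

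Apply it to any $\R$-divisor $D\equiv\sum t_iL_i$ with all $t_i>0$. We get a birational morphism $\tau:X\to Y$ onto a normal projective variety, with $D$ being $\R$-linearly equivalent to the pullback of an ample $\R$-divisor. A curve is contracted exactly when every $L_i$ has degree zero on it. This condition is $G$-invariant and independent of $D$. Since $\tau$ is determined by the curves it contracts, it is $G$-equivariant and independent of $D$.

Taking $D=A$, $A+L_i$ and $A+K_X$ and subtracting, we see that the $L_i$ and $K_X$ are $\R$-linearly equivalent to pullbacks of $\R$-Cartier divisors on $Y$. Pushing forward shows that $K_Y$ is $\R$-Cartier, hence $\Q$-Cartier, and that $K_X=\tau^*K_Y$. So $Y$ has canonical singularities.

Suppose that $\Sing Y$ has a component $Z$ of dimension $k>0$. A finite-index subgroup of $G$ stabilizes $Z$, and so preserves the form
$$c(\tau^*D_1,\dots,\tau^*D_k):=D_1\cdots D_k\cdot Z$$
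on $\tau^*\NS_{\R}(Y)$. This space contains the $L_i$, and $c(A,\dots,A)>0$ because $A$ is the pullback of an ample class. This contradicts Theorem \ref{ThB}(3). Hence $\Sing Y$ is finite, and $\tau$ is an isomorphism by (iii).
\end{proof}

\begin{lemma}\label{flat}
$X\cong\C^n/\Gamma$ for a discrete cocompact group $\Gamma$ of holomorphic Euclidean isometries, which acts freely off the preimage of the finite set $\Sing X$.
\end{lemma}

\begin{proof}
Give $X$ its natural orbifold structure, whose points of non-trivial isotropy are the singular points. Every automorphism of $X$ respects it. Ample classes contain orbifold K\"ahler forms: to a Fubini--Study form, add $\varepsilon\sqrt{-1}\,\partial\bar\partial(\psi|z|^2)$ in a unitary chart at each singular point, with $\psi$ a radial cut-off function and $\varepsilon>0$ small.

On a compact K\"ahler orbifold with $c_1=0$, each K\"ahler class contains a Ricci-flat K\"ahler form (Yau's theorem; see \cite[Th\'eor\`eme 4.1]{Ca}). Let $\omega$ be the one in $A$. The orbifold second Chern class defines an $\Aut(X)$-invariant $(n-2)$-linear form on $V$, and $0<n-2<n$. Theorem \ref{ThB}(3) and the pointwise Chern--Weil identity for Ricci-flat metrics \cite[Chapter IV, \S4]{Ko} give
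$$0=c_2^{\rm orb}(X)\cdot A^{n-2}=\kappa_n\int_X|\mathrm{Rm}(\omega)|^2\,\omega^n,\qquad\kappa_n>0 .$$
So $\omega$ is flat. A compact flat orbifold is the quotient of Euclidean space by a discrete group of isometries \cite[\S13.3]{Ra}. The complex structure, being parallel, lifts to a constant one.
\end{proof}

\begin{lemma}\label{torus}
Theorem \ref{ThB} and the conclusion of Lemma \ref{flat} imply the assertions {\rm (1)--(4)} of Theorem \ref{ThA}.
\end{lemma}

\begin{proof}
By Bieberbach's theorem \cite[\S7.5]{Ra}, the translations in $\Gamma$ form a full lattice $\Lambda$, which is a characteristic subgroup of finite index. Put $T=\C^n/\Lambda$ and $F=\Gamma/\Lambda$, and let $\pi:T\to X=T/F$ be the quotient map. The group $F$ acts freely off a finite set and contains no non-trivial translation. As $\pi$ is finite, $T$ is an abelian variety when $X$ is projective.

The universal cover of $X\setminus\Sing X$ is the complement of a discrete set in $\C^n$. An automorphism of $X$ lifts to this cover, and the lift extends to an automorphism of $\C^n$ by Hartogs' theorem. It normalizes $\Gamma$, hence $\Lambda$, and so descends to $T$. Thus the group $\widetilde G$ of all lifts to $T$ of elements of $G$ satisfies $\widetilde G/F=G$. Let $\widetilde N\le\widetilde G$ be the preimage of $N(G)$, and let $S\lhd\widetilde G$ be the subgroup of translations. Translations act trivially on $\pi^*V\cong V$, so $S\le\widetilde N$.

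The class $\pi^*A$ is nef with positive top power, so it is given by a positive definite Hermitian form on $\C^n$. The linear parts of the elements of $\widetilde N$ preserve both this form and $\Lambda$. Hence $\widetilde N/S$ is finite. This proves (1), and (2) follows by Lemma \ref{group}.

Suppose that $S$ is finite. Then so are $\widetilde N$ and $N(G)$. By Lemma \ref{group}, $\widetilde G$ has a finite-index subgroup isomorphic to $\Z^{n-1}$. It meets $F$ trivially, so it maps isomorphically onto a finite-index subgroup $G_1\le G$. This gives (3) and (4).

Suppose that $S$ is infinite. The identity component $B$ of its Zariski closure in $T$ is a subtorus of dimension $k>0$. Since $S$ is normal, each element of $\widetilde G$ maps $B$ to a translate of $B$. So the form
$$c(D_1,\dots,D_k):=\int_B\pi^*D_1\cdots\pi^*D_k$$
on $V$ is $G$-invariant. It is positive at $(A,\dots,A)$, so $k=n$ by Theorem \ref{ThB}(3). Thus $S$ is Zariski-dense in $T$. The normal subgroups $F$ and $S$ meet trivially, and therefore commute. So the linear part of each element of $F$ fixes $S$ pointwise, and is the identity. Hence $F=1$, $X=T$ and $S=N(G)\cap\Aut_0(X)$. Again (3) and (4) hold.
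\end{proof}

This completes the proof of Theorem \ref{ThA}.

\begin{setup}\label{kahler}{\bf The facts (a) and (b) for a K\"ahler manifold.}
Here the lattice lies in $H^2:=H^2(X,\R)$ rather than in $V$. We use the following known comparison of operator norms (cf.\ \cite[\S2]{DHZ}), with a constant $M$ independent of $g\in\Aut(X)$:
\begin{equation}\label{norm}
\|g^*\|_{H^2}\le M\,\|g^*\|_V .
\end{equation}
To prove it, fix a K\"ahler form $\omega$ and a holomorphic $2$-form $\sigma$. There is a constant $M_\sigma$ such that $\sigma\wedge\bar\sigma\wedge\eta^{n-2}\le M_\sigma\,\omega^2\wedge\eta^{n-2}$ for all K\"ahler forms $\eta$, as one sees by diagonalizing $\eta$ in an $\omega$-unitary frame. Taking $\eta=(g^{-1})^*\omega$ and integrating gives
$$\int_X g^*\sigma\wedge\overline{g^*\sigma}\wedge\omega^{n-2}\le M_\sigma\int_X(g^*\omega)^2\wedge\omega^{n-2}.$$
The left side is the square of a norm of $g^*\sigma\in H^{2,0}(X)$, and the right side is $O(\|g^*\|_V^2)$. Now \eqref{norm} follows from the Hodge decomposition.

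By \eqref{norm}, $d_1(g)=\rho(g^*\,|\,H^2)$. So (a) follows as in \ref{pfB}, using the lattice in $H^2$.

For (b), choose $u_i\in[G,G]$ and $t$ such that the operator $p(t):V\to V_0$ of \eqref{limit} is nonzero. The $u_i$ have spectral radius $1$ on $H^2$, so their eigenvalues there are roots of unity, by Kronecker's theorem. As $p$ is homogeneous, we may replace $t$ by a multiple and assume each $u_i^{t_i}$ unipotent on $H^2$. The numerator in \eqref{limit}, acting on $H^2$, is then a polynomial in $m$ with rational coefficients. Its degree is at most $k$ by \eqref{norm}. So the limit exists on $H^2$, and is a nonzero rational operator $\widehat p$. For $g\in G$ and $j\ge0$, passing to the limit in \eqref{norm} gives
$$\|(g^*)^j\,\widehat p\,\|_{H^2}\le M\,\|(g^*)^j\,p(t)\|_V .$$
The operators on the left are nonzero and have bounded denominators, so they do not tend to $0$. Hence neither does $(g^*)^j\,|\,V_0$, and (b) follows. \qed
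\end{setup}

\begin{setup}\label{pfC}{\bf Proof of Theorem \ref{ThC}.}
By Theorem \ref{ThB}(2), $c_1(X)=0$ in $H^2(X,\R)$. As in \cite{Z14}, we use the decomposition theorem in the form of \cite[\S3]{Be}. There is a finite \'etale Galois cover
$$\pi:\widetilde X=T'\times Y_1\times\dots\times Y_s\longrightarrow X,$$
with $T'$ a torus and each $Y_j$ simply connected and either projective Calabi--Yau or irreducible hyperk\"ahler. Moreover, all automorphisms of $X$ lift, and $\Aut(T')\times\prod\Aut(Y_j)$ has finite index in $\Aut(\widetilde X)$.

Suppose that $s\ge1$, and put $Y=Y_1$ and $k=\dim Y$. For $D\in V$, let $D_Y$ be the restriction of $\pi^*D$ to a slice $Y$. Since $H^1(Y,\R)=0$, the class $\pi^*A$ is the sum of $A_Y$ and a class from the product of the other factors. So $A^n>0$ gives $A_Y^k\ne0$. The form $(D_1,\dots,D_k)\mapsto(D_1)_Y\cdots(D_k)_Y$ is invariant under a finite-index subgroup of $G$, so $k=n$ by Theorem \ref{ThB}(3).

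Then $Y=\widetilde X$ is non-algebraic, hence hyperk\"ahler. Its Beauville--Bogomolov form $q$ is $\Aut(Y)$-invariant, and $A_Y^n$ is a constant multiple of $q(A_Y,A_Y)^{n/2}$ \cite[\S1]{Hu}. But $q(A_Y,A_Y)=0$ by Theorem \ref{ThB}(3), since $2<n$. This is a contradiction.

So $X$ is the quotient of a torus by a finite group acting freely. Averaging a constant Hermitian metric shows that the conclusion of Lemma \ref{flat} holds. The proof of Lemma \ref{torus} now applies unchanged. \qed
\end{setup}

\end{document}
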